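\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Fam}{\mathcal{N}}
\newcommand{\Mam}{\mathcal{M}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eU}{\mathsf{U}}
\newcommand{\eV}{\mathsf{V}}
\newcommand{\eW}{\mathsf{W}}
\newcommand{\eO}{\mathsf{O}}
\newcommand{\vC}{\mathsf{C}}
\newcommand{\vD}{\mathsf{D}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Far}{Far}
\DeclareMathOperator{\Giant}{Big}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

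\title{Lower Bounds for Graph Isomorphism Testing\\ in Approximate Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Derksen's approximate categories give a hierarchy of polynomial-time tests for graph isomorphism, indexed by a field and a degree. The hierarchy subsumes the Weisfeiler--Leman algorithm and distinguishes the Cai--F\"urer--Immerman graphs. Whether some fixed degree distinguishes all graphs was open. We show that none does. There are non-isomorphic graphs of bounded valence that require linear degree over every field, which is optimal up to a constant factor.

We then consider a stronger test. It iterates Derksen's test as a refinement procedure, so that information found in one characteristic can be used in another. It works over all local rings and includes the integer and semidefinite relaxations. We prove that this test requires at least logarithmic degree.
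\end{abstract}

\section{Introduction}

It is not known whether graph isomorphism can be decided in polynomial time. Babai's quasipolynomial algorithm~\cite{Babai} and Luks's algorithm for bounded valence~\cite{Luks} are based on permutation groups. A different line of work relaxes the equations that describe an isomorphism until they can be solved by generic methods. This leads to hierarchies of tests. Each level runs in polynomial time and accepts all isomorphic pairs, and the question is whether some level rejects all other pairs. For the Weisfeiler--Leman hierarchy, Cai, F\"urer, and Immerman~\cite{CFI} showed that the level has to grow linearly with the number of vertices.

Derksen~\cite{Derksen} introduced a hierarchy that overcomes their examples. For a field~$K$ and a degree~$d$ he defines a $K$-linear category~$\Cat_d$, called an \emph{approximate category}, whose objects include the graphs on a given vertex set. Its morphisms are obtained from a Gr\"obner basis computation truncated at degree~$d$. Isomorphic graphs are isomorphic in~$\Cat_d$. For fixed~$d$ and over a small prime field, isomorphism in~$\Cat_d$ can be tested in polynomial time by a reduction to module isomorphism. Derksen proved that these tests simulate the Weisfeiler--Leman algorithm if the characteristic is large, and that over~$\FF_2$ they distinguish the CFI graphs in constant degree. His work leaves open whether a fixed degree suffices for all graphs, or at least for all graphs of bounded valence, when the test is run over several fields.

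\subparagraph{Contribution.}
We answer both questions negatively.

\begin{theorem}\label{thm:linear}
There is a constant~$c$ such that for every $d\geq 2$ there are two non-isomorphic graphs with at most~$cd$ vertices and valence at most~$c$ that are isomorphic in~$\Cat_d$ over every field.
\end{theorem}

Degree $n+1$ decides isomorphism of $n$-vertex graphs. So the degree that Derksen's algorithm needs in the worst case is~$\Theta(n)$. A single sentence of rank logic distinguishes all pairs of Theorem~\ref{thm:linear} (Corollary~\ref{cor:rank}). Hence approximate categories do not subsume rank logic.

The proof exploits that the fields are tried one at a time. There is an obvious repair: maintain a set of partial isomorphisms, delete each one that fails the test over some field, add the deletions to the equations, and repeat. We show that the repair does not give an isomorphism test either. We even allow all commutative local rings in place of fields, and we add the integer and the semidefinite relaxation. We call the result the \emph{iterated test} (Definition~\ref{def:iterated}).

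\begin{theorem}\label{thm:iterated}
For every $d\geq 2$ there are two non-isomorphic graphs with $2^{O(d)}$ vertices that pass the iterated test of degree~$d$.
\end{theorem}

\subparagraph{Our Technique.}
A morphism of~$\Cat_d$ is represented by a linear combination of permutations that annihilates a truncated ideal. We have to find one that is invertible. Our graphs encode linear equation systems over~$\FF_q$ for $q\in\{2,3\}$, and their inconsistency can be moved around on an expander. We prescribe all Fourier coefficients of the morphism on the group of translations. If this is done with roots of unity, and compatibly with complex conjugation, then the result is a unit of the group ring over~$\ZZ[1/q]$. It serves as an isomorphism over every ring in which~$q$ is invertible. It therefore suffices to construct non-isomorphic graphs whose difference can be blamed on a system over~$\FF_2$ and, equally well, on a system over~$\FF_3$.

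For Theorem~\ref{thm:linear}, a disjunction of two systems does this. For Theorem~\ref{thm:iterated}, both options have to remain available after the images of~$d$ vertices have been fixed. We build a system over~$\FF_3$ in layers. Each layer carries many copies of the dihedral group of order~$6$, which rotate independently but can only be reflected together. The system detects the parity of the number of reflected layers, whereas fixing~$d$ vertices prevents the reflection of only $O(d)$ layers.

\subparagraph{Related Work.}
The closest result to Theorem~\ref{thm:linear} is due to Berkholz and Grohe~\cite{BG15,BG17}. They proved linear degree lower bounds for refuting graph isomorphism in the polynomial calculus, first in characteristic different from~$2$ and then in all characteristics. Such bounds concern the existence of non-zero morphisms. Derksen's test asks in addition for an invertible one. We use their idea of a disjunction between the primes~$2$ and~$3$, and their way of combining two solutions with coprime denominators into an integral one. The treatment of Tseitin systems in the Fourier basis goes back to Buss, Grigoriev, Impagliazzo, and Pitassi~\cite{BGIP} and, for sums of squares, to Grigoriev~\cite{Grigoriev}.

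Invertibility is also the basis of the invertible-map tests of Dawar and Holm~\cite{DawarHolm}. Their limits in coprime characteristic were determined by Dawar, Gr\"adel, and Pakusa~\cite{DGP}. Building on Lichter's separation of rank logic from polynomial time~\cite{Lichter}, it was shown in~\cite{DGL} that no fixed level decides isomorphism. These tests do not involve the closure under multiplication that defines a truncated ideal; see~\cite{DawarVagnozzi} for a comparison.

The iterated test refines the cohomological equivalence of \'O~Conghaile~\cite{OConghaile}. Gkantzounis~\cite{Gkantzounis} recently constructed non-isomorphic graphs that are cohomologically equivalent, of size doubly exponential in the width. The outline of our proof of Theorem~\ref{thm:iterated} is taken from that paper: a part over~$\FF_3$ and a part over~$\FF_2$ impose opposite values on a sign that few vertices cannot determine. There the sign is that of a permutation. We replace it by the layered construction and add the invertible morphisms. The symmetries of a single layer form a rotate-or-reflect group in the sense of Lichter and Schweitzer~\cite{LichterSchweitzer}.

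\subparagraph{Structure of this Paper.}
Section~\ref{sec:prelim} defines the two tests. In Section~\ref{sec:units} we construct invertible morphisms from equation systems, and in Section~\ref{sec:linear} we deduce Theorem~\ref{thm:linear}. Section~\ref{sec:sign} contains the layered construction, which is applied in Section~\ref{sec:iterated} to prove Theorem~\ref{thm:iterated}.

\section{Preliminaries}\label{sec:prelim}

We fix an integer $d\geq 2$ and write $[t]=\{1,\dots,t\}$. Rings of coefficients are commutative and have an identity. We identify the elements of a finite set~$Q$ with the standard basis of~$\FF_q^Q$.

\subparagraph{Graphs.}
Graphs are finite and simple. Two graphs that are compared have the same vertex set~$V$. A \emph{partial map} is an injection from a subset of~$V$ of size at most~$d$ into~$V$. We write $\Mam(X,Y)$ for the set of partial maps that are partial isomorphisms from~$X$ to~$Y$.

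Our constructions use vertex colors, which are removed as follows. If~$X$ has colors in~$[c]$, let~$X^+$ have the vertex set $V\times\{0,\dots,c+1\}$. The vertices $(u,0)$ induce a copy of~$X$, and $(u,0)$ is adjacent to all $(u,j)$ with $j\geq1$. If~$u$ has color~$i$, we add a path through $(u,1),\dots,(u,i)$. The vertices $(u,0)$ are exactly the neighbors of leaves, and the color of~$u$ can be read off the length of its path. Hence $X\not\cong Y$ implies $X^+\not\cong Y^+$.

A permutation of~$V$ acts on the first component of the new vertices. If it restricts to a partial isomorphism from~$X$ to~$Y$ on a set~$U$, then it restricts to one from~$X^+$ to~$Y^+$ on all vertices above~$U$. All partial maps that we construct are restrictions of such permutations. We therefore describe colored graphs only. The proofs apply to~$X^+$ and~$Y^+$ by treating each vertex $(u,j)$ like~$u$.

\subparagraph{Approximate Categories.}
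Let~$K$ be a ring. For a partial map~$\sigma$ let $m_\sigma\colon\Sym(V)\to K$ be the indicator function of the permutations extending~$\sigma$. Let~$R_j^K$ be the span of all~$m_\sigma$ with $|\sigma|\leq j$. These are the polynomial functions of degree at most~$j$ in the entries of a permutation matrix. A submodule $I\subseteq R_d^K$ is a \emph{truncated ideal} if
\[
(I\cap R^K_j)\cdot R^K_{d-j}\subseteq I\qquad\text{for all } 0\leq j\leq d.
\]
An element $\mu=\sum_g\mu_g g$ of the group ring $K[\Sym(V)]$ defines the linear form $\mu(f)=\sum_g\mu_gf(g)$. We put $\mu^*=\sum_g\mu_g g^{-1}$ and denote the constant function by~$\one$.

For graphs~$X$ and~$Y$ let $I^K_d(X,Y)$ be the least truncated ideal that contains the entries of the difference of the adjacency matrices of~$gX$ and~$Y$, viewed as functions of~$g$. If~$K$ is a field, the morphisms from~$X$ to~$Y$ in~$\Cat_d$ are the linear forms on~$R_d^K$ that vanish on $I^K_d(X,Y)$, and composition is induced by multiplication in the group ring~\cite{Derksen}. Thus~$X$ and~$Y$ are \emph{isomorphic in~$\Cat_d$} if there are $\mu,\mu'\in K[\Sym(V)]$ that annihilate $I^K_d(X,Y)$ and $I^K_d(Y,X)$, respectively, such that $\mu\mu'$ and $\mu'\mu$ agree with the identity permutation on~$R^K_d$.

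If $|V|=n$, then~$R^K_{n-1}$ contains all functions. So for $X\not\cong Y$ and $d=n+1$ there is no non-zero morphism. This is the upper bound mentioned after Theorem~\ref{thm:linear}.

For a set~$\Fam$ of partial maps let $I_d^K(\Fam)$ be the least truncated ideal containing~$m_\sigma$ for every partial map $\sigma\notin\Fam$. For distinct~$v$ and~$v'$, the entry at $(v,v')$ of the above difference is
\[
\sum_{u\neq u'}\bigl([uu'\in E(X)]-[vv'\in E(Y)]\bigr)\,m_{\{u\mapsto v,\,u'\mapsto v'\}}.
\]
Only maps outside $\Mam(X,Y)$ have a non-zero coefficient. Consequently
\begin{equation}\label{eq:contain}
I_d^K(X,Y)\subseteq I_d^K(\Mam(X,Y)).
\end{equation}

\subparagraph{The Iterated Test.}
Let $\Fam^{-1}$ consist of the inverses of the maps in~$\Fam$. For a partial map~$\pi$, let~$\Fam_\pi$ consist of all $\sigma\in\Fam$ for which $\sigma\cup\pi$ is an injective function.

\begin{definition}[Iterated Test]\label{def:iterated}
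A set~$\Fam$ of partial maps is \emph{consistent} if the following hold.
\begin{enumerate}[label=(C\arabic*)]
\item For every local ring~$K$ there are $\mu,\mu'\in K[\Sym(V)]$ that annihilate $I_d^K(\Fam)$ and $I_d^K(\Fam^{-1})$, respectively, such that $\mu\mu'$ and $\mu'\mu$ agree with the identity on~$R_d^K$.
\item Some $\mu\in\ZZ[\Sym(V)]$ annihilates $I_d^\ZZ(\Fam)$ and satisfies $\mu(\one)=1$.
\item Some linear form~$\nu$ on~$R_d^\RR$ annihilates $I_d^\RR(\Fam)$ and satisfies $\nu(\one)=1$, $\nu(m_\sigma)\geq0$ for all partial maps~$\sigma$, and $\nu(f^2)\geq 0$ for all $f\in R^\RR_{\lfloor d/2\rfloor}$.
\end{enumerate}
The \emph{iterated test of degree~$d$} starts with $\Fam=\Mam(X,Y)$. As long as there is a $\pi\in\Fam$ for which~$\Fam_\pi$ is not consistent, it deletes~$\pi$. The graphs \emph{pass} the test if the final set is non-empty.
\end{definition}

Supersets of consistent sets are consistent. Hence the graphs pass if and only if there is a non-empty $\Mam\subseteq\Mam(X,Y)$ such that~$\Mam_\pi$ is consistent for all $\pi\in\Mam$. Conditions (C1) and (C2) will both be derived from the following notion.

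\begin{definition}[Certificate]
Let~$q$ be a prime. A \emph{$q$-certificate} for~$\Fam$ is an element $\mu\in\ZZ[1/q][\Sym(V)]$ with $\mu(\one)=1$ and $\mu\mu^*=\mu^*\mu=1$ that annihilates $I_d^K(\Fam)$ for every ring~$K$ in which~$q$ is invertible.
\end{definition}

\begin{lemma}\label{lem:twoprimes}
If~$\Fam$ has a $2$-certificate~$\mu_2$ and a $3$-certificate~$\mu_3$, then it satisfies (C1) and (C2).
\end{lemma}
\begin{proof}
In a local ring~$K$ some $q\in\{2,3\}$ is invertible. Substituting~$g^{-1}$ for~$g$ is an automorphism of the ring of functions that maps~$m_\sigma$ to~$m_{\sigma^{-1}}$. It preserves each~$R_j^K$, so it maps $I_d^K(\Fam)$ onto $I_d^K(\Fam^{-1})$. Thus (C1) holds with~$\mu_q$ and~$\mu_q^*$.

For (C2), choose~$j$ such that $2^j\mu_2$ and $3^j\mu_3$ have integer coefficients, and integers $a,b$ with $a2^j+b3^j=1$. Both certificates annihilate $I_d^\ZZ(\Fam)\subseteq I_d^{\mathbb{Q}}(\Fam)$. So $a2^j\mu_2+b3^j\mu_3$ is as required.
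\end{proof}

\section{Invertible Morphisms from Linear Equation Systems}\label{sec:units}

In this section we describe equation systems whose inconsistency can be moved away from any few variables. We then turn this property into certificates.

\subsection{Systems Spread over an Expander}

There is a constant $0<\eta\leq1$ such that for all large even~$m$ there is a $3$-regular graph on~$m$ vertices in which every set~$S$ of at most~$m/2$ vertices has at least $\eta|S|$ outgoing edges~\cite{Bollobas}. We put
\[
t:=\lfloor 16d/\eta\rfloor+1
\]
and fix such a graph~$H$ with $2t\leq m=O(d)$, together with distinct vertices $v_0,v_1,\dots,v_t$.

Let $T\subseteq E(H)$ with $|T|\leq12d$. If all components of $H-T$ had at most~$m/2$ vertices, then summing over them would give $2|T|\geq\eta m>32d$. So there is a unique component $\Giant(T)$ with more than~$m/2$ vertices. By expansion, it misses at most $|T|/\eta$ vertices. For $T'\subseteq T$ we have $\Giant(T)\subseteq\Giant(T')$.

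A \emph{system} over~$\FF_q$ is a matrix $A\in\FF_q^{Q\times Z}$. The elements of~$Q$ are its \emph{equations}, those of~$Z$ its \emph{variables}, and both are called \emph{nodes}. An \emph{incidence} is a pair $(r,z)$ with $A_{rz}\neq0$, and in this case~$z$ is a variable of~$r$. The column of a variable~$z$ is the vector $Az\in\FF_q^Q$.

\begin{definition}[Spread System]
A \emph{spread system} is a system~$A$ together with a \emph{label} in $E(H)$ for every variable and a vector $\beta_v\in\FF_q^Q$ for every vertex~$v$ of~$H$. The labels of an equation are those of its variables, and~$N_e$ denotes the span of the columns with label~$e$. We require that every equation has at most three labels and that
\begin{enumerate}[label=(S\arabic*)]
\item $\beta_v\notin\im A$ for every vertex~$v$,
\item $\beta_v-\beta_w\in N_e$ for every edge $e=vw$, and
\item every equation in the support of~$\beta_v$ has the three edges at~$v$ as its labels.
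\end{enumerate}
\end{definition}

The basic example is the \emph{Tseitin system}~$B_q$. Its equations are the vertices of~$H$ and its variables are the edges, each labelled by itself. After orienting~$H$, the column of an edge~$vw$ is $v-w$. We put $\beta_v=v$. Condition (S1) holds because the entries of every column sum to zero.

For a spread system and $|T|\leq 12d$ we choose $v\in\Giant(T)$ and define
\[
\Far(T):=\FF_q\beta_v+\sum_{e\notin T}N_e .
\]

\begin{lemma}\label{lem:far}
The space $\Far(T)$ does not depend on~$v$ and has the following properties.
\begin{enumerate}[label=\alph*)]
\item If $T'\subseteq T$, then $\Far(T)\subseteq\Far(T')$.
\item $\Far(T)\cap\im A=\sum_{e\notin T}N_e$.
\item Every vector in $\Far(T)$ vanishes at all equations whose labels lie in~$T$.
\end{enumerate}
\end{lemma}
\begin{proof}
Independence of~$v$ follows by applying (S2) along a path in $\Giant(T)$. For a), use the same vertex~$v$ for~$T$ and~$T'$. Part b) follows from (S1). For c), the vectors in~$N_e$ are supported on equations with label~$e$. Moreover,~$v$ is not isolated in $H-T$. So by (S3) every equation in the support of~$\beta_v$ has a label outside~$T$.
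\end{proof}

\subsection{Construction of Certificates}

We say that $y\in\FF_q^Z$ \emph{vanishes on}~$T$ if it is zero at all variables with a label in~$T$. An action $y\mapsto\tau_y$ of the additive group~$\FF_q^Z$ on~$V$ is \emph{local} if every $u\in V$ is assigned a set $T(u)$ of at most three edges such that $\tau_y(u)=u$ whenever~$y$ vanishes on $T(u)$. Then $\tau_y(u)$ depends only on the entries of~$y$ with labels in $T(u)$. For $U\subseteq V$ we put $T(U)=\bigcup_{u\in U}T(u)$.

\begin{lemma}\label{lem:unit}
Let~$A$ be a spread system over~$\FF_q$ with $q\in\{2,3\}$, and let~$\tau$ be a local action on~$V$. Let $h\in\Sym(V)$, let~$T_0$ be a set of at most~$3d$ edges, and let $\delta\in\Far(T_0)$. Suppose that~$\Fam$ contains $(\tau_yh)|_U$ whenever $|U|\leq d$, the vector~$y$ vanishes on~$T_0$, and
\[
\delta+Ay\in\Far\bigl(T_0\cup T(hU)\bigr).
\]
Then~$\Fam$ has a $q$-certificate and satisfies (C3).
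\end{lemma}
\begin{proof}
Let~$\Gamma$ be the group of vectors that vanish on~$T_0$ and let $\Gamma_0=\Gamma\cap\ker A$. For a set~$T$ of at most~$9d$ edges, let~$\Gamma_T$ consist of the vectors in~$\Gamma$ that vanish on~$T$, and put
\[
L_T:=\{y\in\Gamma\mid\delta+Ay\in\Far(T_0\cup T)\}.
\]
We claim that~$L_T$ is a coset of $\Gamma_0+\Gamma_T$. Choose $v\in\Giant(T_0\cup T)$. Then $\delta\in\Far(T_0)=\FF_q\beta_v+A\Gamma$, so~$L_T$ is not empty. By Lemma~\ref{lem:far}b), a vector $y\in\Gamma$ satisfies $Ay\in\Far(T_0\cup T)$ if and only if $Ay\in A\Gamma_T$, that is, $y\in\Gamma_0+\Gamma_T$. This proves the claim. Lemma~\ref{lem:far}a) gives $L_T\subseteq L_{T'}$ for $T'\subseteq T$.

\medskip\noindent\emph{Step 1: The Fourier coefficients.}
The group~$\Gamma$ is a direct sum with one summand for each edge outside~$T_0$. The \emph{support} of a complex character of~$\Gamma$ is the set of edges on whose summand it is non-trivial. Its \emph{weight} is the size of its support. If~$\chi$ is trivial on~$\Gamma_0$ and supported in a set~$T$ with $|T|\leq 9d$, then it is constant on~$L_T$. The value does not depend on~$T$ because the cosets are nested, and we denote it by $c(\chi)$. If two such characters are supported in a common set of size at most~$9d$, then $c(\chi\psi)=c(\chi)c(\psi)$.

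Call a character \emph{light} if its weight is at most~$3d$. Two light characters are \emph{equivalent} if they agree on~$\Gamma_0$. We choose a representative of each class such that the trivial character represents its class and inverse classes have inverse representatives. For $q=2$ the second condition is automatic. For $q=3$ it can be met because only the class of the trivial character equals its inverse class.

For a light character~$\chi$ with representative~$\rho$ we put $\omega(\chi):=c(\chi\rho^{-1})$. For all other characters we put $\omega(\chi):=1$. All these values are $q$-th roots of unity, and $\omega(\chi^{-1})=\overline{\omega(\chi)}$. Any three light characters are supported in a common set of size at most~$9d$. Hence
\begin{equation}\label{eq:omega}
\omega(\chi)=c(\chi\psi^{-1})\,\omega(\psi)\qquad\text{for equivalent light characters $\chi$ and $\psi$.}
\end{equation}

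\medskip\noindent\emph{Step 2: The unit.}
Define
\[
\mu_y:=\frac1{|\Gamma|}\sum_\chi\omega(\chi)\overline{\chi(y)}
\qquad\text{and}\qquad
\mu:=\sum_{y\in\Gamma}\mu_y\,\tau_yh .
\]
Let~$\zeta$ be a primitive $q$-th root of unity. The number $|\Gamma|\mu_y$ lies in $\ZZ[\zeta]$ and is real. As $q\leq3$, it is an integer, so $\mu_y\in\ZZ[1/q]$. By Fourier inversion, $\sum_y\mu_y\chi(y)=\omega(\chi)$ for every~$\chi$. In particular $\mu(\one)=1$. The convolution of $(\mu_y)$ with $(\mu_{-y})$ has all Fourier coefficients equal to $|\omega(\chi)|^2=1$. It is therefore the identity of the group ring of~$\Gamma$, and $\mu\mu^*=\mu^*\mu=1$ follows.

\medskip\noindent\emph{Step 3: A truncated ideal annihilated by~$\mu$.}
Let~$K$ be a ring in which~$q$ is invertible. It is a subring of $K':=K\otimes_\ZZ\ZZ[\zeta]$. By the orthogonality relations, the characters form a basis of the $K'$-module of functions $\Gamma\to K'$. Let~$F_j$ be the span of the characters of weight at most~$3j$. For $f\in R_d^K$ we define $\hat f(y):=f(\tau_yh)$. If~$\sigma$ has domain~$U$, then~$\hat m_\sigma$ depends only on the entries with labels in $T(hU)$. Thus $f\in R_j^K$ implies $\hat f\in F_j$. Put
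\[
J:=\Bigl\{\sum_\chi a_\chi\chi\in F_d\Bigm| \sum_{\chi\in\mathcal K}a_\chi\omega(\chi)=0\text{ for every class }\mathcal K\Bigr\},
\qquad
I:=\{f\in R_d^K\mid\hat f\in J\}.
\]
If $\hat f=\sum_\chi a_\chi\chi$, then $\mu(f)=\sum_\chi a_\chi\omega(\chi)$. So~$\mu$ annihilates~$I$.

To see that~$I$ is a truncated ideal, it suffices to show $(J\cap F_j)\psi\subseteq J$ for each character~$\psi$ of weight at most $3(d-j)$. Let~$\chi$ and~$\chi'$ have weight at most~$3j$. Then $\chi\psi$ and $\chi'\psi$ are light, and they are equivalent exactly if~$\chi$ and~$\chi'$ are. In that case~\eqref{eq:omega} gives
\[
\omega(\chi\psi)/\omega(\chi'\psi)=c(\chi\chi'^{-1})=\omega(\chi)/\omega(\chi').
\]
So multiplication by~$\psi$ moves the terms of an element of~$F_j$ class by class, and it multiplies each class sum by a root of unity. Sums that were zero remain zero.

\medskip\noindent\emph{Step 4: The generators.}
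Let $\sigma\notin\Fam$ be a partial map with domain~$U$ and let $T=T(hU)$. Then $\hat m_\sigma=\sum_\chi a_\chi\chi$, where~$\chi$ ranges over the characters supported in~$T$. By the hypothesis,~$\hat m_\sigma$ vanishes on~$L_T$. Let~$\mathcal K$ be a class that contains a character~$\psi$ supported in~$T$. A character that is non-trivial on~$\Gamma_0$ sums to zero over~$L_T$. Therefore
\[
0=\frac1{|L_T|}\sum_{y\in L_T}\hat m_\sigma(y)\,\psi(y)^{-1}
=\sum_{\chi\in\mathcal K}a_\chi\, c(\chi\psi^{-1})
=\omega(\psi)^{-1}\sum_{\chi\in\mathcal K}a_\chi\,\omega(\chi).
\]
In all other classes the coefficients of~$\hat m_\sigma$ are zero. Hence $m_\sigma\in I$. We conclude that $I_d^K(\Fam)\subseteq I$, so~$\mu$ is a $q$-certificate.

\medskip\noindent\emph{Step 5: Condition (C3).}
Let $K=\RR$, so that~$K'$ is~$\RR$ or~$\mathbb C$. For $\hat f=\sum_\chi a_\chi\chi$ let $\nu(f)$ be the sum of $a_\chi c(\chi)$ over the class of the trivial character. On this class $c=\omega$, so~$\nu$ annihilates~$I$. If~$\sigma$ has domain~$U$, then $\nu(m_\sigma)$ is the average of~$\hat m_\sigma$ over $L_{T(hU)}$. Thus~$\nu$ is real, $\nu(m_\sigma)\geq0$, and $\nu(\one)=1$. For $f\in R^\RR_{\lfloor d/2\rfloor}$ we multiply~$\hat f$ by its complex conjugate and obtain from~\eqref{eq:omega} that
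\[
\nu(f^2)=\sum_{\mathcal K}\sum_{\chi,\psi\in\mathcal K}a_\chi\overline{a_\psi}\,c(\chi\psi^{-1})
=\sum_{\mathcal K}\Bigl|\sum_{\chi\in\mathcal K}a_\chi\omega(\chi)\Bigr|^2\geq0.\qedhere
\]
\end{proof}

\section{A Linear Lower Bound for Approximate Categories}\label{sec:linear}

We encode equation systems by a variant of the CFI construction~\cite{CFI}, in which the right-hand side affects only the colors.

\begin{definition}[Graph of a System]
For $A\in\FF_q^{Q\times Z}$ and $b\in\FF_q^Q$, the graph $\Gr(A,b)$ has the following vertices:
\begin{itemize}
\item all equations and all variables,
\item a \emph{value vertex} $(z,a)$, adjacent to~$z$, for all $z\in Z$ and $a\in\FF_q$, and
\item an \emph{assignment vertex} $(r,\alpha)$ for every $r\in Q$ and every map~$\alpha$ from the variables of~$r$ to~$\FF_q$. It is adjacent to~$r$ and to all $(z,\alpha(z))$.
\end{itemize}
The color of a vertex records~$q$ and which of the four kinds it is. The color of $(r,\alpha)$ also records its \emph{error} $\sum_zA_{rz}\alpha(z)-b_r$.
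\end{definition}

A vector $y\in\FF_q^Z$ is the same as a \emph{selection} of one value vertex at each variable. At each equation~$r$ there is then exactly one assignment vertex whose adjacent value vertices are all selected, and its error is $(Ay-b)_r$. Isomorphisms map selections to selections and preserve errors. In particular they preserve solvability.

The \emph{translation}~$\tau_y$ fixes all nodes. It maps $(z,a)$ to $(z,a+y_z)$ and $(r,\alpha)$ to $(r,\alpha+y)$, where~$y$ is restricted to the variables of~$r$. It preserves the edges. As a map from $\Gr(A,b)$ to $\Gr(A,b')$, it changes the errors at~$r$ by $(Ay+b-b')_r$. For a spread system the translations form a local action: let $T(z,a)$ consist of the label of~$z$, let $T(r,\alpha)$ consist of the labels of~$r$, and let $T(u)$ be empty for every other vertex.

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
For $i,j\in\{0,1\}$ let~$P_{ij}$ be the disjoint union of $\Gr(B_2,iv_0)$ and $\Gr(B_3,jv_0)$, with one more edge between the two copies of the equation~$v_0$. These four graphs are connected and differ only in their colors. Let
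\[
X:=P_{00}\uplus P_{11}\qquad\text{and}\qquad Y:=P_{10}\uplus P_{01},
\]
where~$P_{00}$ and~$P_{10}$ occupy the same vertices. Both graphs have $O(d)$ vertices, bounded valence, and a bounded number of colors. So~$X^+$ and~$Y^+$ also have $O(d)$ vertices and bounded valence. The graph~$X$ has a component in which both systems are solvable. By (S1), the graph~$Y$ has none. Hence $X\not\cong Y$.

We apply Lemma~\ref{lem:unit} to $A=B_q$ with $T_0=\emptyset$, $\delta=-v_0$, and $\Fam=\Mam(X,Y)$. For $q=2$ let~$h$ be the identity, and for $q=3$ let~$h$ exchange the two components. In both cases~$h$ preserves all edges, and it preserves all colors outside the two parts over~$\FF_q$. It maps one of these parts from right-hand side~$0$ to right-hand side~$v_0$, and the other from~$v_0$ to~$0$. Let~$\tau_y$ act on~$Y$ as translation by~$y$ on the part over~$\FF_q$ with right-hand side~$v_0$, as translation by~$-y$ on the other part over~$\FF_q$, and trivially elsewhere.

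The map $\tau_yh$ preserves all edges, and it changes the errors in these two parts by $\pm(\delta+Ay)$. Suppose that $\delta+Ay\in\Far(T(hU))$. By Lemma~\ref{lem:far}c), this vector vanishes at the equation of every assignment vertex in~$hU$. So $(\tau_yh)|_U$ is a partial isomorphism.

Thus $\Mam(X,Y)$ has a $2$-certificate and a $3$-certificate. By Lemma~\ref{lem:twoprimes} it satisfies (C1), and~\eqref{eq:contain} completes the proof.
\end{proof}

Rank logic extends fixed-point logic with counting and can express the solvability of definable linear equation systems over each prime field; see~\cite{GradelPakusa}.

\begin{corollary}\label{cor:rank}
There is a sentence of rank logic that, for every~$d$, distinguishes two graphs that are isomorphic in~$\Cat_d$ over every field.
\end{corollary}
\begin{proof}
Colors and connected components are definable in~$X^+$ and~$Y^+$. It remains to define the solvability of $Ay=b$ in $\Gr(A,b)$. Take an unknown~$\lambda_u$ over~$\FF_q$ for each value or assignment vertex~$u$. Require that $\sum_a\lambda_{(z,a)}=1$ for each variable~$z$, that $\lambda_{(z,a)}=\sum_{\alpha(z)=a}\lambda_{(r,\alpha)}$ for each incidence $(r,z)$ and each~$a$, and that $\lambda_{(r,\alpha)}=0$ if the error of $(r,\alpha)$ is non-zero. This system is first-order definable. The indicator vector of a solution of $Ay=b$ satisfies it. Conversely, if~$\lambda$ satisfies it, then $y_z=\sum_aa\lambda_{(z,a)}$ solves $Ay=b$.
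\end{proof}

\section{Hiding a Sign in an Equation System}\label{sec:sign}

In the previous proof, the image of a single vertex reveals whether~$h$ exchanges the components. So it decides which of the two certificates is available. We now construct a spread system over~$\FF_3$ whose symmetries multiply the class of~$\beta_v$ by a sign that few vertices cannot determine.

\subsection{Adding a Layer}

Let~$A$ be a spread system over~$\FF_3$. We define a new system~$A'$. In the following,~$r$ ranges over the equations of~$A$, $z$ over its variables, $f=(r,z)$ over its incidences, and $a,b$ over~$\FF_3$. The equations of~$A'$ are
\[
r_a,\qquad \eU_{f,a},\qquad \eV_{f,a},\qquad \eW_{f,a},\qquad \eO_z .
\]
Its variables are $\vC_{f,a}$, $\vD_{f,a,b}$, and~$z_b$, with the columns
\begin{align*}
A'\vC_{f,a}&=r_a-\eU_{f,a},\\
A'\vD_{f,a,b}&=\eU_{f,a}-\eV_{f,b}-\eW_{f,a-b},\\
A'z_b&=\sum_{f=(r,z)}A_{rz}\eV_{f,b}-\eO_z .
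\end{align*}
All three kinds of variables inherit the label of~$z$. For a node~$w$ of~$A$, we call the nodes $w_0,w_1,w_2$ of~$A'$ the \emph{ports} of~$w$. Let~$\iota$ be the linear map with $\iota(r)=r_1-r_0$, and put $\beta'_v=\iota(\beta_v)$.

\begin{lemma}\label{lem:layer}
The system~$A'$ is spread, and $\iota(N_e)\subseteq N'_e$ for every edge~$e$. If~$e$ is a label of~$r$, then $r_{a+1}-r_a\equiv\iota(r)\pmod{N'_e}$ for all~$a$.
\end{lemma}
\begin{proof}
Let $f=(r,z)$ be an incidence, where~$z$ has label~$e$. The columns of $\vC_{f,a+1}$, $\vC_{f,a}$, $\vD_{f,a+1,1}$, and $\vD_{f,a,0}$ give
\[
r_{a+1}-r_a\equiv\eU_{f,a+1}-\eU_{f,a}\equiv\eV_{f,1}-\eV_{f,0}\pmod{N'_e}.
\]
The right-hand side does not depend on~$a$, which proves the last statement. Multiplying by~$A_{rz}$ and summing over the incidences of~$z$ gives $\iota(Az)\equiv A'z_1-A'z_0\equiv0$. So $\iota(N_e)\subseteq N'_e$, and (S2) follows.

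The equation~$r_a$ has the same labels as~$r$, and every other equation of~$A'$ has one label. This gives the bound on the number of labels and (S3).

For (S1), consider the linear map~$\kappa$ that sends each of $r_a$, $\eU_{f,a}$, $\eV_{f,a}$, and $\eW_{f,a}$ to~$a\cdot r$, where $f=(r,z)$, and that sends~$\eO_z$ to~$0$. It maps the columns of~$\vC_{f,a}$ and~$\vD_{f,a,b}$ to~$0$ and the column of~$z_b$ to $b\cdot Az$. So $\kappa(\im A')\subseteq\im A$. Since $\kappa\iota$ is the identity, $\beta'_v\in\im A'$ would imply $\beta_v\in\im A$.
\end{proof}

We put $A_0=B_3$ and $A_i=A_{i-1}'$ for $i\in[t]$, and we call the nodes of~$A_i$ the \emph{$i$-th layer}. By induction, every node lies on an incidence and every equation has at most four variables. An incidence of~$A$ gives rise to $6+27+3$ incidences of~$A'$, and a variable of~$A$ gives rise to three more. So each layer multiplies the number of incidences by at most~$39$, and all layers together have $2^{O(d)}$ nodes.

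\subsection{Rotations and Reflections}

An \emph{automorphism} of a spread system is a permutation of its equations and of its variables that preserves the matrix and the labels. Let~$\varphi$ be an automorphism of~$A$. Choose $\varepsilon\in\{1,-1\}\subseteq\FF_3$ and a \emph{shift} $s_w\in\FF_3$ for every node~$w$ of~$A$. For $f=(r,z)$ we abbreviate $a'=\varepsilon a+s_r$ and $b'=\varepsilon b+s_z$. Then
\begin{align*}
r_a&\mapsto(\varphi r)_{a'}, & \eU_{f,a}&\mapsto\eU_{\varphi f,a'}, & \eV_{f,b}&\mapsto\eV_{\varphi f,b'}, & \eW_{f,a-b}&\mapsto\eW_{\varphi f,a'-b'},\\
z_b&\mapsto(\varphi z)_{b'}, & \vC_{f,a}&\mapsto\vC_{\varphi f,a'}, & \vD_{f,a,b}&\mapsto\vD_{\varphi f,a',b'}, & \eO_z&\mapsto\eO_{\varphi z}
\end{align*}
is well defined, because $a'-b'$ depends only on $a-b$. Inspecting the three kinds of columns shows that it is an automorphism of~$A'$. If $\varepsilon=1$, it rotates all triples of ports, and if $\varepsilon=-1$, it reflects all of them.

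Start with the identity on~$A_0$ and extend it layer by layer, with arbitrary signs and shifts. The resulting permutations of the nodes of all layers form a group~$G$. For $\gamma\in G$ let $\varepsilon_i(\gamma)$ be the sign used for the $i$-th layer. The maps~$\varepsilon_i$ are homomorphisms, and so is
\[
\sgn(\gamma):=\varepsilon_1(\gamma)\cdots\varepsilon_t(\gamma).
\]

\begin{lemma}\label{lem:sign}
In the system~$A_t$ we have $\gamma\beta_v\equiv\sgn(\gamma)\beta_v\pmod{N_e}$ for all $\gamma\in G$, all vertices~$v$, and all edges~$e$ at~$v$. Moreover, every space $\Far(T)$ is $G$-invariant.
\end{lemma}
\begin{proof}
Let~$\varphi'$ extend~$\varphi$ with sign~$\varepsilon$. If~$e$ is a label of~$r$, then it is a label of~$\varphi r$, and Lemma~\ref{lem:layer} gives
\[
\varphi'\iota(r)=(\varphi r)_{s_r+\varepsilon}-(\varphi r)_{s_r}\equiv\varepsilon\,\iota(\varphi r)\pmod{N'_e}.
\]
By (S3) this applies to every~$r$ in the support of~$\beta_v$. So $\varphi'\beta'_v\equiv\varepsilon\,\iota(\varphi\beta_v)$. Because $\iota(N_e)\subseteq N'_e$, the first claim follows by induction on the layers. The second claim follows since each~$N_e$ is invariant and each $v\in\Giant(T)$ lies on an edge outside~$T$.
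\end{proof}

The next lemma is the reason for giving each node a shift of its own.

\begin{lemma}\label{lem:blind}
Let~$k$ incidences of the systems $A_0,\dots,A_t$ be given. For all but at most~$3k$ indices $i\in[t]$ there is a $\gamma\in G$ that fixes all of them and satisfies $\varepsilon_j(\gamma)=-1$ exactly for $j=i$.
\end{lemma}
\begin{proof}
To each incidence of~$A_i$ we assign a triple $(f,a,b)$. Here~$f$ is an incidence of~$A_{i-1}$, called the \emph{parent}, and $a,b\in\FF_3$ are the \emph{coordinates}. For each variable~$z$ of~$A_{i-1}$ fix an incidence~$f_z$ containing it. The triple is
\begin{itemize}
\item $(f,a,0)$ for the two incidences of~$\vC_{f,a}$,
\item $(f,a,b)$ for the three incidences of~$\vD_{f,a,b}$,
\item $(f,0,b)$ for $(\eV_{f,b},z_b)$, and
\item $(f_z,0,b)$ for $(\eO_z,z_b)$.
\end{itemize}
Two incidences of~$A_i$ have the following properties.
\begin{enumerate}
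\item If they are equal, then so are their parents and their coordinates.
\item If they have the same variable, then their parents have the same variable and their second coordinates agree.
\item If they have the same equation, then their parents have the same equation. In addition, their first coordinates agree (if the common equation is a port) or their parents are equal (in all other cases).
\end{enumerate}

Every incidence of~$A_{i-1}$ is a parent. So we can extend each given incidence to a \emph{chain} $f_0,\dots,f_t$, in which~$f_i$ is an incidence of~$A_i$ with parent~$f_{i-1}$. Each layer defines three partitions of the~$k$ chains: by their incidence, by their variable, and by their equation in this layer. By the three properties, each partition is refined when passing from one layer to the next. So there are at most~$3k$ indices~$i$ such that one of the partitions changes between the layers $i-1$ and~$i$.

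Let~$i$ be any other index, and consider the triples of the chains in layer~$i$. If two parents have the same variable, then the two chains also have the same variable in layer~$i$. So their second coordinates agree by Property~2. If two parents have the same equation, then the chains also have the same equation in layer~$i$. By Property~3 their first coordinates agree unless the parents are equal. If the parents are equal, then the incidences in layer~$i$ are equal as well, and the first coordinates agree by Property~1.

Hence we can choose a value $c_w\in\FF_3$ for every node~$w$ of~$A_{i-1}$ such that the triple of each chain in layer~$i$ has the form $((r,z),c_r,c_z)$. Let~$\gamma$ be the identity on the layers $0,\dots,i-1$. For layer~$i$ use the sign~$-1$ and the shifts $s_w=2c_w$. The map $a\mapsto-a+2c_w$ fixes~$c_w$, so~$\gamma$ fixes the incidences of the chains in layer~$i$. For all later layers use the sign~$1$ and zero shifts. Such an extension fixes every incidence whose parent is fixed. So~$\gamma$ fixes all chains.
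\end{proof}

\subsection{The Frame}

Finally, we realize~$G$ as the automorphism group of a colored graph, the \emph{frame}. Its vertices include the nodes of all layers. Each incidence is an edge, and each node outside the last layer is adjacent to its three ports. For $i\in[t]$ there are two \emph{sign vertices} $(i,1)$ and $(i,-1)$. For each node~$w$ of~$A_{i-1}$ and each ordered pair of distinct $a,a'\in\FF_3$, there is a path from~$w_a$ to~$w_{a'}$ with two new inner vertices, which we call \emph{arrow vertices}. The first of them is adjacent to the sign vertex $(i,a'-a)$.

Each node of~$A_0$ has its own color. The color of any other vertex records its layer and its kind. The kinds are the eight kinds of nodes, sign vertices, first arrow vertices, and second arrow vertices. The group~$G$ acts on the frame by automorphisms, where~$\gamma$ maps $(i,\pm1)$ to $(i,\pm\varepsilon_i(\gamma))$.

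\begin{lemma}\label{lem:frame}
Every automorphism of the frame is induced by an element of~$G$.
\end{lemma}
\begin{proof}
Suppose that an automorphism fixes all vertices of the layers $0,\dots,i-1$. For $i=1$ this is forced by the colors. The automorphism multiplies the second entry of both sign vertices $(i,\pm1)$ by the same $\varepsilon\in\{1,-1\}$. It permutes the ports of each node~$w$ of~$A_{i-1}$, and because of the arrow vertices it multiplies all differences of their indices by~$\varepsilon$. So it acts on these ports as $a\mapsto\varepsilon a+s_w$ for some~$s_w$. After composing with an element of~$G$ that is trivial on the earlier layers, it fixes all ports, sign vertices, and arrow vertices of layer~$i$.

For $f=(r,z)$ there is exactly one path from~$r_a$ to~$z_b$ whose inner vertices lie in layer~$i$ and have the kinds $\vC,\eU,\vD,\eV$ in this order. So all nodes of these four kinds are fixed. The node $\eW_{f,a-b}$ is the only neighbor of $\vD_{f,a,b}$ with its color, and~$\eO_z$ is the only neighbor of~$z_0$ with its color. Thus layer~$i$ is fixed, and the lemma follows by induction.
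\end{proof}

\section{A Lower Bound for the Iterated Test}\label{sec:iterated}

We attach two equation systems to the frame. One of them admits only symmetries of sign~$1$ and the other only symmetries of sign~$-1$. From now on $A=A_t$ and $\beta=\beta_{v_0}$. We write $\Far_3$ for the spaces of~$A$ and $\Far_2$ for those of~$B_2$.

\subsection{The Graphs}

Let~$\tilde B$ be the system over~$\FF_2$ obtained from~$B_2$ by adding unlabelled variables $p_1,\dots,p_t$, where~$p_i$ has the column~$v_i$. The graphs~$X$ and~$Y$ consist of three parts:
\begin{itemize}
\item the frame;
\item the graph $\Gr(A,\beta)$, whose nodes are identified with the last layer of the frame;
\item the graph $\Gr(\tilde B,0)$ in the case of~$X$, and $\Gr(\tilde B,v_0)$ in the case of~$Y$. The value vertices $(p_i,0)$ and $(p_i,1)$ are identified with the sign vertices $(i,1)$ and $(i,-1)$.
\end{itemize}
An identified vertex is colored by the pair of its two colors. The graphs have $2^{O(d)}$ vertices and $O(d)$ colors, so~$X^+$ and~$Y^+$ have $2^{O(d)}$ vertices, too. The sets $T(u)$ are defined as in Section~\ref{sec:linear}, with the variables~$p_i$ contributing no label.

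\begin{lemma}\label{lem:noniso}
The graphs~$X$ and~$Y$ are not isomorphic.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:frame}, an isomorphism acts on the frame as some $\gamma\in G$. In the part over~$\FF_3$, the zero selection has the error vector~$-\beta$. Its image is a selection~$y$ with $Ay-\beta=-\gamma\beta$. So $\gamma\beta\equiv\beta\pmod{\im A}$. Lemma~\ref{lem:sign} and (S1) imply $\sgn(\gamma)=1$.

In the part over~$\FF_2$, the zero selection solves the system of~$X$. Its image solves the system of~$Y$, and in it $p_i=1$ holds exactly if $\varepsilon_i(\gamma)=-1$. Summing all equations gives $\sum_ip_i=1$. So $\sgn(\gamma)=-1$, a contradiction.
\end{proof}

\subsection{A Stable Set of Partial Isomorphisms}

We extend the action of~$G$ to all vertices. On the part over~$\FF_3$, an element~$\gamma$ maps $(z,a)$ to $(\gamma z,a)$ and $(r,\alpha)$ to $(\gamma r,\alpha\circ\gamma^{-1})$. On the part over~$\FF_2$, it is the translation that adds~$1$ to each~$p_i$ with $\varepsilon_i(\gamma)=-1$. For $x\in\FF_2^{E(H)}$ and for a vector~$y$ over~$\FF_3$ indexed by the variables of~$A$, let~$\tau_x$ and~$\tau_y$ be the translations of the respective parts. They fix the frame pointwise and commute with each other. Moreover $\gamma\tau_y=\tau_{\gamma y}\gamma$ and $\gamma A=A\gamma$.

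The permutation $\theta(\gamma,x,y):=\tau_x\tau_y\gamma$ preserves all edges and all sets $T(u)$. As a map from~$X$ to~$Y$, it preserves all colors apart from the errors. If it maps an assignment vertex to an assignment vertex of the equation~$r$, then the error changes by the $r$-th entry of
\[
\delta_2(\gamma,x):=B_2x+v_0+\sum_{i:\ \varepsilon_i(\gamma)=-1}v_i
\qquad\text{or}\qquad
\delta_3(\gamma,y):=Ay+\gamma\beta-\beta,
\]
depending on the part.

\begin{definition}[Admissible Triple]
A triple $(\gamma,x,y)$ is \emph{$T$-admissible} if $\delta_2(\gamma,x)\in\Far_2(T)$ and $\delta_3(\gamma,y)\in\Far_3(T)$. It \emph{realizes} a partial map~$\pi$ with domain~$U$ if it is $T(U)$-admissible and $\pi=\theta(\gamma,x,y)|_U$. Let~$\Mam$ be the set of all partial maps that are realized by some triple.
\end{definition}

The triple $(1,0,0)$ realizes the empty map, so~$\Mam$ is not empty. By Lemma~\ref{lem:far}c) we have $\Mam\subseteq\Mam(X,Y)$.

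\begin{lemma}\label{lem:bothsigns}
Every $\pi\in\Mam$ is realized by a triple with $\sgn(\gamma)=1$ and by a triple with $\sgn(\gamma)=-1$.
\end{lemma}
\begin{proof}
Let $(\gamma,x,y)$ realize~$\pi$, let~$U$ be the domain of~$\pi$, and let $T_0=T(U)$. We construct a realization of the opposite sign.

For the vertices in~$U$ we select at most~$4d$ incidences in total. For a node of a layer we select an incidence containing it. For an arrow vertex we do this for both ports at the ends of its path. For a value vertex over~$\FF_3$ we select an incidence containing its variable. For an assignment vertex over~$\FF_3$ we select all incidences of its equation.

Lemma~\ref{lem:blind} excludes at most~$12d$ indices. We also exclude the at most~$d$ indices~$i$ for which~$U$ contains a sign vertex $(i,\pm1)$, and the at most $3d/\eta$ indices with $v_i\notin\Giant(T_0)$. As $t>16d/\eta$, some index~$i$ remains. Let~$\gamma_0$ be the element given by Lemma~\ref{lem:blind} for this index. Then $\sgn(\gamma_0)=-1$.

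The element~$\gamma_0$ fixes~$U$ pointwise. For the vertices for which incidences were selected, this holds by construction. In the part over~$\FF_2$ it moves only the sign vertices $(i,\pm1)$ and the assignment vertices of the equation~$v_i$. The former are not in~$U$ by the choice of~$i$. The latter are not in~$U$ because~$v_i$ is not isolated in $H-T_0$.

Choose $v\in\Giant(T_0)$. By (S2) there is a vector~$y_1$ with $\beta=\beta_v+Ay_1$. The vector $y_0:=y_1-\gamma_0y_1$ is zero at every variable fixed by~$\gamma_0$. Hence~$\tau_{y_0}$ fixes~$U$ pointwise, too. It follows that
\[
\theta(\gamma\gamma_0,\,x,\,y+\gamma y_0)=\theta(\gamma,x,y)\,\tau_{y_0}\gamma_0
\]
restricts to~$\pi$. It remains to check that the new triple is $T_0$-admissible. We have $\delta_2(\gamma\gamma_0,x)=\delta_2(\gamma,x)+v_i$, which lies in $\Far_2(T_0)$ because $v_i\in\Giant(T_0)$. Furthermore,
\[
\delta_3(\gamma\gamma_0,\,y+\gamma y_0)
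=\delta_3(\gamma,y)+\gamma(Ay_0+\gamma_0\beta-\beta)
=\delta_3(\gamma,y)+\gamma(\gamma_0\beta_v-\beta_v).
\]
This lies in $\Far_3(T_0)$ by Lemma~\ref{lem:sign}.
\end{proof}

\begin{lemma}\label{lem:stable}
For every $\pi\in\Mam$ the set~$\Mam_\pi$ is consistent.
\end{lemma}
\begin{proof}
Let~$U_0$ be the domain of~$\pi$ and let $T_0=T(U_0)$.

First take a realization $(\gamma,x,y)$ with $\sgn(\gamma)=1$. By Lemma~\ref{lem:sign} we have $\delta_3(\gamma,y)\in\im A$. By Lemma~\ref{lem:far}b) we can add to~$y$ a vector that vanishes on~$T_0$ and thereby achieve $\delta_3(\gamma,y)=0$. The triple still realizes~$\pi$. We apply Lemma~\ref{lem:unit} to the system~$B_2$ with $h=\theta(\gamma,x,y)$ and $\delta=\delta_2(\gamma,x)$.

To verify its hypothesis, let $|U|\leq d$ and note that $T(hU)=T(U)$. Let~$x'$ vanish on~$T_0$ and satisfy $\delta+B_2x'\in\Far_2(T_0\cup T(U))$. Then $\tau_{x'}h=\theta(\gamma,x+x',y)$, and this triple is $T(U)$-admissible by Lemma~\ref{lem:far}a). So $(\tau_{x'}h)|_U\in\Mam$. Since~$x'$ vanishes on~$T_0$, the permutation $\tau_{x'}h$ also extends~$\pi$. Hence $(\tau_{x'}h)|_U\in\Mam_\pi$. We obtain a $2$-certificate for~$\Mam_\pi$ and condition (C3).

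Now take a realization with $\sgn(\gamma)=-1$. The entries of $\delta_2(\gamma,x)$ sum to zero. Since~$H$ is connected, this vector lies in $\im B_2$. As before, Lemma~\ref{lem:far}b) allows us to assume that $\delta_2(\gamma,x)=0$. We apply Lemma~\ref{lem:unit} to the system~$A$ with $h=\theta(\gamma,x,y)$ and $\delta=\delta_3(\gamma,y)$. Its hypothesis is verified in the same way, using $\tau_{y'}h=\theta(\gamma,x,y+y')$. This gives a $3$-certificate for~$\Mam_\pi$. Conditions (C1) and (C2) follow from Lemma~\ref{lem:twoprimes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:iterated}]
The graphs have $2^{O(d)}$ vertices and are non-isomorphic by Lemma~\ref{lem:noniso}. By Lemma~\ref{lem:stable}, the iterated test never deletes an element of the non-empty set~$\Mam$.
\end{proof}

\section{Conclusion}

We showed that isomorphism testing in approximate categories requires degree~$\Theta(n)$ in the worst case, even for bounded valence and with a free choice of the field. We also showed that no fixed degree suffices when the test is iterated across all local rings and combined with the integer and semidefinite relaxations. Both results come from one construction of units in group rings over~$\ZZ[1/2]$ and~$\ZZ[1/3]$.

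For the iterated test our lower bound is logarithmic, and we do not claim that it is tight. The exponential size of the graphs is due to the layers: we need a number of layers linear in~$d$ to hide the sign, and each of them multiplies the size by a constant. It remains open whether the iterated test requires degree~$n^{\Omega(1)}$.

\end{document}
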